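\documentclass[11pt]{amsart}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}

\title[Deformations of Lax systems with non-fibered twistor spaces]{Deformations of dispersionless Lax systems\\ with non-fibered twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

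\begin{abstract}
We extend Kry\'nski's method of transversal systems to Lax systems whose twistor space does not fiber over the projective line. The cross-ratios of the transversal hypersurfaces become new unknowns, and every Lax system of Kronecker type takes one explicit normal form. The examples include an extension of the dispersionless Hirota equation that describes all Lorentzian Einstein--Weyl structures, and an extension of the general heavenly equation that describes all anti-self-dual conformal structures. We also obtain a general heavenly equation with a cosmological constant. It describes, by one function, all quaternionic K\"ahler metrics of non-zero scalar curvature in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
A dispersionless Lax system on a manifold $\MM$ expresses the integrability of a distribution on a bundle $\BB\to\MM$ of projective lines. The leaves form the twistor space $\TT$, and the double fibration
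\[
\MM\leftarrow\BB\rightarrow\TT
\]
turns points of $\MM$ into curves in $\TT$. Kry\'nski \cite{Kdef} proposed to derive new equations by cutting these curves with hypersurfaces $T_i\subset\TT$ and using functions on $T_i$ as coordinates on $\MM$. His general theorem identifies the solution spaces of two systems once they are known to be deformations of each other. In all his examples the spectral parameter $\la$ is a function on $\TT$, and the deformation replaces the constants $\la_i$ of a known equation by prescribed functions.

Our goal is to construct the deformed system without assuming that $\TT$ is fibered. The values $\la_i$ then have no invariant meaning, but their cross-ratios do, and we treat them as unknowns. This gives a normal form for every Lax system that is linear in $\la$ and of Kronecker type (Theorem \ref{thm_general}). In the classical cases the resulting equations are short. All Lorentzian Einstein--Weyl structures in dimension 3 are described by
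\begin{equation}\label{eq_EW}
\begin{aligned}
&a\,u_1u_{23}+b\,u_2u_{13}+c\,u_3u_{12}=0,\\
&u_1\Big(\log\frac bc\Big)_{23}+u_2\Big(\log\frac ca\Big)_{13}+u_3\Big(\log\frac ab\Big)_{12}=0,
\end{aligned}
\end{equation}
where $a,b,c$ are unknown functions with $a+b+c=0$, and only their ratios matter (Theorem \ref{thm_EW}). There is an analogue in every dimension (Theorem \ref{thm_Ver}). All anti-self-dual conformal structures of neutral signature are described by a three-component extension of the general heavenly equation (Theorem \ref{thm_ASD}). All anti-self-dual Einstein metrics with non-zero cosmological constant are described by a single equation for the cross-ratio itself,
\begin{equation}\label{eq_Lambda}
\frac1a\Big(\log\frac bc\Big)_{12}\Big(\log\frac bc\Big)_{34}
+\frac1b\Big(\log\frac ca\Big)_{13}\Big(\log\frac ca\Big)_{24}
+\frac1c\Big(\log\frac ab\Big)_{14}\Big(\log\frac ab\Big)_{23}=0,
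\end{equation}
again with $a+b+c=0$. This is the case $n=1$ of our main application, Theorem \ref{thm_QK}, which covers the para-quaternionic K\"ahler metrics in all dimensions $4n$. Corollary \ref{cor_Riem} is its Riemannian version. Finally, we determine the deformations that describe the Ricci-flat metrics (Theorem \ref{thm_HK}). They differ from the equation proposed in \cite{Kdef}, and Proposition \ref{prop_old} shows that the latter requires an additional hypothesis.

The Hirota equation with constant coefficients \cite{Z,DK} and its deformations \cite{KP,Khirota} cover only the hyper-CR Einstein--Weyl structures. The general heavenly equation \cite{Sch} covers the Ricci-flat case, and the use of eigenfunctions as its coordinates is due to Konopelchenko, Schief and Szereszewski \cite{KSS}. Its deformations \cite{KM,PS,Kdef} and its two-component extension by Kry\'nski and Sergyeyev \cite{KS} stay within the hyper-Hermitian class. Beyond these classes, normal forms of other types are known. We mention the Manakov--Santini system and its four-dimensional counterpart \cite{DFK}, the three-component extensions of the two Pleba\'nski equations \cite{KM}, the Przanowski equation \cite{Prz,APV,Hoe}, and the Lipstein--Nagy equation, whose generality was recently proved by Dunajski and Moy \cite{DM}. In higher dimensions a quaternionic K\"ahler metric can be recovered from the potential of its hyper-K\"ahler cone \cite{dWRV}. Our potential is a different function, and to our knowledge the systems derived below are new.

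\section{General construction}
In this section we fix the class of Lax systems and derive their normal form. All statements are local near a point $x_0\in\MM$ and global in $\la$. Objects are real and smooth, but the proofs also work in the holomorphic category. Subscripts on $u,v,W,\ell,f$ and on expressions in parentheses denote partial derivatives, and $\log$ stands for $\log|\cdot|$. A prime denotes $\partial_\la$, and $d_\MM$ is the exterior derivative at fixed $\la$.

\subsection{Equations}
Let $N=\dim\MM$ and $\BB=\MM\times\R P^1$.

\begin{definition}
A \emph{Lax distribution} (of Kronecker type) is a distribution $D$ on $\BB$ spanned by
\[
L_\alpha=\la X_\alpha-Z_\alpha+m_\alpha\partial_\la,\qquad\alpha=1,\ldots,r,
\]
where $X_\alpha,Z_\alpha$ are vector fields on $\MM$ and $m_\alpha$ are polynomials in $\la$ of degree at most 3. We require that the vectors $\la X_\alpha-Z_\alpha$ be independent for every $\la\in\C$, and that the $X_\alpha$ be independent. At $\la=\infty$ the distribution is spanned by the fields $\la^{-1}L_\alpha$.
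\end{definition}

Combinations of the $L_\alpha$ with coefficients in $C^\infty(\MM)$ are called \emph{Lax fields}. The component of a vector field along $\MM$ is its \emph{horizontal part}, and $\DD_\la=\spn\{\la X_\alpha-Z_\alpha\}\subset T\MM$. Following \cite{CK}, we call $D$ \emph{normal} if the brackets of Lax fields lie in $D+\spn\{\partial_\la\}$. The class of Lax distributions is preserved by M\"obius transformations of $\la$ with coefficients depending on $x\in\MM$, as one checks on translations, scalings and the inversion. We call these maps \emph{gauge transformations}.

We shall use the following observation. If a polynomial vector $H(\la)\in T_x\MM$ lies in $\DD_\la$ for infinitely many $\la$, then
\begin{equation}\label{eq_poly}
H(\la)=\sum c_\alpha(\la)(\la X_\alpha-Z_\alpha),\qquad c_\alpha\text{ polynomials},\quad\deg c_\alpha<\deg H.
\end{equation}
Indeed, the $c_\alpha$ are rational. The first independence condition excludes poles in $\C$, and the second one bounds the degree.

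\subsection{Twistor correspondence}
Let $D$ be integrable, let $\TT$ be its space of leaves, and let $\gamma_x\subset\TT$ be the image of the fiber over $x$. Only neighborhoods of finitely many points of $\gamma_{x_0}$ will be used, so local leaf spaces suffice. A \emph{transversal system} \cite{Kdef} is a sequence of hypersurface germs $T_1,\ldots,T_k\subset\TT$ that meet $\gamma_{x_0}$ transversally at distinct points.

The preimage of $T_i$ in $\BB$ is the graph of a function $\la=\la_i(x)$, and $D$ is tangent to it. Conversely, every graph to which $D$ is tangent comes from a transversal hypersurface. Functions on $T_i$ are the same as functions on $\MM$ annihilated by the distribution $\DD_{\la_i}$. The value $\la_i(x_0)$ can be chosen freely, and the differential of such a function at $x_0$ can be any covector annihilating $\DD_{\la_i}$. Coordinates on $\MM$ formed by functions on the $T_i$ are called \emph{induced coordinates}.

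A Lax field $L=\la X-Z+m\partial_\la$ is tangent to the graph of $\la_i$ if and only if
\begin{equation}\label{eq_tangent}
m(\la_i)=d\la_i(\la_iX-Z).
\end{equation}
For $\la_i=\infty$ the condition is $\deg m\leq2$. Hence four disjoint graphs determine $m$ from the horizontal part of $L$. A fifth graph has a stronger consequence.

\begin{lemma}\label{lem_five}
Let $D$ be a normal Lax distribution and let $L,\tilde L$ be Lax fields. Then $[L,\tilde L]\equiv\rho\,\partial_\la$ modulo $D$, where $\rho$ is a polynomial in $\la$ of degree at most 4. It vanishes on every graph to which $D$ is tangent. In particular, if $D$ is tangent to five disjoint graphs then it is integrable.
\end{lemma}
\begin{proof}
We choose a gauge in which the graphs are finite. Applying \eqref{eq_poly} to the horizontal part of the bracket, we get $[L,\tilde L]=\sum c_\alpha L_\alpha+\rho\,\partial_\la$ with polynomials $c_\alpha$ and $\rho$. The fields $\la^{-1}L$ and $\la^{-1}\tilde L$ are smooth at infinity, and their bracket is $\la^{-2}\rho\,\partial_\la$ modulo $D$. Since $\partial_\la$ is transversal to $D$ and has a double zero at infinity, $\deg\rho\leq4$. If $D$ is tangent to a graph then so is $[L,\tilde L]$, while $\partial_\la$ is not. Hence $\rho=0$ on the graph.
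\end{proof}

\subsection{Deformations of Lax systems}
Put $k=\max(N,5)$. For functions $\la_1,\ldots,\la_k$ with pairwise distinct values and for coordinates $x^1,\ldots,x^N$, let $J=\diag(\la_1,\ldots,\la_N)$ be the operator with $J\partial_i=\la_i\partial_i$.

\begin{theorem}\label{thm_general}
{\rm(a)} Every integrable Lax distribution admits a transversal system $T_1,\ldots,T_k$ with induced coordinates $x^1,\ldots,x^N$ such that $x^i$ is a function on $T_i$.

{\rm(b)} The integrable Lax distributions for which the graphs of $\la_1,\ldots,\la_k$ and the coordinates $x^i$ are as in {\rm(a)} are exactly the distributions spanned by
\[
L_X=(\la-J)X+m_X\partial_\la,\qquad m_X=\sum_{p=0}^3m_p(X)\la^p,\qquad X\in\Gamma(E).
\]
Here $E\subset T\MM$ is a distribution that nowhere contains any of the $\partial_i$, the $m_p$ are sections of $E^*$, and for all $X,Y\in\Gamma(E)$
\begin{align}
&m_X(\la_i)=d\la_i\big((\la_i-J)X\big),\qquad i=1,\ldots,k,\label{eq_gen1}\\
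&[X,Y]+J\mu_3\in E,\qquad[JX,Y]+[X,JY]-J[X,Y]-J\mu_2-J^2\mu_3\in E,\label{eq_gen2}
\end{align}
where $\mu_p=m_p(X)Y-m_p(Y)X$.
\end{theorem}
\begin{proof}
(a) By \eqref{eq_poly}, a non-zero vector at $x_0$ lies in $\DD_\la$ for only finitely many $\la$. Suppose that fewer than $N$ independent covectors have been chosen, and take a non-zero vector in their common kernel. For a new value of $\la$ there is a covector that annihilates $\DD_\la$ but not this vector. By induction we get a basis of $T^*_{x_0}\MM$ whose members annihilate $\DD_\la$ at $N$ distinct values of $\la$. We realize them as differentials of functions on transversal hypersurfaces, and add further hypersurfaces if $N<5$.

(b) The condition $dx^i(\DD_{\la_i})=0$, $i\leq N$, says that $Z_\alpha=JX_\alpha$. Hence the Lax fields have the form $L_X$, with $E=\spn\{X_\alpha\}$. The independence condition says that $E$ contains no eigenvector of $J$, and \eqref{eq_gen1} is the tangency condition \eqref{eq_tangent}. Assume that these hold. By Lemma \ref{lem_five}, integrability is equivalent to normality.

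The horizontal part of $[L_X,L_Y]$ is
\[
H=\la^3\mu_3+\la^2([X,Y]+\mu_2)-\la([JX,Y]+[X,JY]-\mu_1)+[JX,JY]+\mu_0.
\]
For $i\leq N$, both fields are tangent to the graph of $\la_i$ and annihilate $x^i$ along it. So $dx^i(H)$ is divisible by $\la-\la_i$, that is, $H=(\la-J)Q$ for a polynomial $Q$. Division gives
\[
Q=\la^2\mu_3+\la\big([X,Y]+\mu_2+J\mu_3\big)-[JX,Y]-[X,JY]+J[X,Y]+\mu_1+J\mu_2+J^2\mu_3.
\]
Normality means that $Q(\la)\in E$ for all $\la$. Since all $\mu_p$ lie in $E$, this is \eqref{eq_gen2}.
\end{proof}

The forms $m_p$ are found from \eqref{eq_gen1} by interpolation, so \eqref{eq_gen1}--\eqref{eq_gen2} is an explicit system for $E$ and the $\la_i$. Three of the $\la_i$ can be fixed by a gauge transformation. Germs of solutions are then in one-to-one correspondence with isomorphism classes of integrable Lax distributions equipped with the data in (a). For $m=0$, conditions \eqref{eq_gen2} reduce to those of the Nijenhuis operator approach to Kronecker webs \cite{KP,PS}.

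\section{Examples}
In the examples we parametrize $E$ by potentials. It is then convenient to use as few hypersurfaces as possible, which is four except in Section \ref{sec_Ver}.

\subsection{Dispersionless Hirota equation}
Let $r=N-1$ and $N\geq3$, so that $\TT$ is a surface. The pencil $\la X_\alpha-Z_\alpha$ is a single Kronecker block. Hence the annihilators of the hyperplanes $\DD_\la$ form a rational normal curve, and any $N$ of them are independent.

Take any transversal system $T_0,\ldots,T_N$, a coordinate $u$ on $T_0$ and coordinates $x^i$ on $T_i$, $i\geq1$. Then the $x^i$ are coordinates on $\MM$ and all $u_i$ are non-zero. In a gauge with $\la_0=\infty$ we have $Z_\alpha=JX_\alpha$ and $\spn\{X_\alpha\}=\ker du$. So $D$ is spanned by the fields
\begin{equation}\label{eq_Lij}
L_{ij}=\frac{\la-\la_i}{u_i}\partial_i-\frac{\la-\la_j}{u_j}\partial_j+m_{ij}\partial_\la,
\end{equation}
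with $\deg m_{ij}\leq2$. For distinct $i,j,k\geq1$, condition \eqref{eq_tangent} at $\la_i,\la_j,\la_k$ gives
\begin{equation}\label{eq_mij}
\begin{aligned}
m_{ij}&=(\la-\la_i)\frac{\partial_i\la_j}{u_i}-(\la-\la_j)\frac{\partial_j\la_i}{u_j}+\kappa_{ijk}(\la-\la_i)(\la-\la_j),\\
\kappa_{ijk}&=\frac{\partial_i\log(\la_j-\la_k)}{u_i}-\frac{\partial_j\log(\la_i-\la_k)}{u_j}.
\end{aligned}
\end{equation}
Now let $N=3$, and put $a=\la_2-\la_3$, $b=\la_3-\la_1$, $c=\la_1-\la_2$.

\begin{theorem}\label{thm_EW}
Let $u_1u_2u_3\neq0$ and $abc\neq0$. The distribution spanned by \eqref{eq_Lij}--\eqref{eq_mij} is integrable if and only if \eqref{eq_EW} holds. Every solution defines an Einstein--Weyl structure whose conformal class is dual to
\[
au_1\,\partial_2\cdot\partial_3+bu_2\,\partial_1\cdot\partial_3+cu_3\,\partial_1\cdot\partial_2.
\]
Every three-dimensional Lorentzian Einstein--Weyl structure arises locally in this way, from an arbitrary transversal system of four curves.
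\end{theorem}
\begin{proof}
There is a unique 1-form $A$ on $\MM$, linear in $\la$, such that $d\la_i+A(\la_i)$ is a multiple of $dx^i$ for $i=1,2,3$. Indeed, each component of $A$ is prescribed at two values of $\la$. This gives
\[
A'=-(\log a)_1dx^1-(\log b)_2dx^2-(\log c)_3dx^3.
\]
Put
\[
\theta=d\la+A,\qquad\omega=\sum_i\frac{u_i\,dx^i}{\la-\la_i}.
\]
The fields with the horizontal parts of \eqref{eq_Lij} that are annihilated by $\theta$ are tangent to all four graphs. Hence they equal $L_{ij}$, and $D=\ker\omega\cap\ker\theta$ away from the graphs.

Modulo $\theta$ and $dx^i$ we have $d(\la-\la_i)\equiv-(\la-\la_i)A'$. Therefore
\[
d\omega\equiv\sum_i\frac{du_i\wedge dx^i}{\la-\la_i}+A'\wedge\omega\mod\theta,
\]
and
\[
\theta\wedge\omega\wedge d\omega=-\frac{au_1u_{23}+bu_2u_{13}+cu_3u_{12}}{(\la-\la_1)(\la-\la_2)(\la-\la_3)}\,\theta\wedge dx^1\wedge dx^2\wedge dx^3.
\]
So the first equation in \eqref{eq_EW} is equivalent to normality.

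Next, $d\theta=F+\theta\wedge A'$, where $F=d_\MM A-A\wedge A'$ is linear in $\la$ with leading coefficient $dA'$. Pulling this identity back to the graph of $\la_i$ gives $F(\la_i)\equiv0$ modulo $dx^i$. Hence the coefficient of $dx^2\wedge dx^3$ in $F$ is $(\la-\la_1)(\log(b/c))_{23}$, and cyclically. Thus $\theta\wedge\omega\wedge d\theta=0$ is the second equation in \eqref{eq_EW}.

The covectors $\omega$ are null for the stated conformal class, because $a+b+c=0$ and $a\la_1+b\la_2+c\la_3=0$. It remains to identify integrable Lax distributions with Einstein--Weyl structures. This is known \cite{CK}, and we recall the argument. A Weyl connection lifts the null planes to a normal Lax distribution. By Cartan's theorem \cite{Car}, the lift is integrable exactly when the structure is Einstein--Weyl.

Two Weyl connections differ by a covector. They have the same lift only if the dual vector lies in every null plane, that is, only if they coincide. On the other hand, choose a frame in which the horizontal parts of the Lax pair are $\la e_0-e_1$ and $\la e_1-e_2$. Adding cubic polynomials $\delta_\alpha$ to $m_\alpha$ changes the horizontal part of the bracket by $\delta_1e_1-\delta_2e_0$. This preserves normality exactly when $\delta_2=\la\delta_1$. So at each point the normal lifts form a three-dimensional affine space, and each of them comes from a unique Weyl connection.
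\end{proof}

If $\la_i=\la_i(x^i)$, the second equation holds identically and we recover the equations of \cite{KP,Khirota}. Wherever $u_1u_{23}$, $u_2u_{13}$, $u_3u_{12}$ are not all equal, the first equation determines $a:b:c$. There \eqref{eq_EW} becomes a single fourth order equation for $u$.

\subsection{Higher dimensional webs}\label{sec_Ver}
For $N\geq4$ the second equation of \eqref{eq_EW} is replaced by first order conditions.

\begin{theorem}\label{thm_Ver}
Let $N\geq4$. Every integrable Lax distribution of rank $N-1$ is locally spanned by \eqref{eq_Lij}--\eqref{eq_mij}, where for all distinct $i,j,k,l$
\begin{align}
&(\la_j-\la_k)u_iu_{jk}+(\la_k-\la_i)u_ju_{ik}+(\la_i-\la_j)u_ku_{ij}=0,\label{eq_Ver1}\\
&u_j\,\partial_i\log\frac{\la_j-\la_k}{\la_j-\la_l}=u_i\,\partial_j\log\frac{\la_i-\la_k}{\la_i-\la_l}.\label{eq_Ver2}
\end{align}
Conversely, every solution with all $u_i\neq0$ and pairwise distinct $\la_i$ defines such a distribution.
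\end{theorem}
\begin{proof}
Equation \eqref{eq_Ver2} says that $\kappa_{ijk}=\kappa_{ijl}$. It is therefore the condition that fields \eqref{eq_Lij} tangent to all $N+1$ graphs exist. If it holds, then $L_{ij}+L_{jk}=L_{ik}$ by uniqueness of the $\partial_\la$ terms, so these fields span a Lax distribution of rank $N-1$. The fields $L_{ij}$ and $L_{ik}$ are tangent to the slices on which only $x^i,x^j,x^k$ and $\la$ vary. On each slice they form the Lax pair of Theorem \ref{thm_EW}. By the proof of that theorem, normality is equivalent to \eqref{eq_Ver1}. Since $N+1\geq5$, Lemma \ref{lem_five} finishes the proof.
\end{proof}

The choice $\la_i=\la_i(x^i)$ solves \eqref{eq_Ver2} and gives the deformed Veronese web equations of \cite{Kdef}. Forms $\sum u_idx^i/(\la-\la_i)$ with unknown $\la_i$ were used earlier by Ferapontov and Kruglikov \cite{FK} for a different class, the involutive $GL(2)$-structures.

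\subsection{Anti-self-dual conformal structures}
Let $N=4$ and $r=2$. The planes $\DD_\la$ are then the $\alpha$-planes of a conformal structure of neutral signature. By Penrose's theorem \cite{P} (see \cite{DW} for this signature), the structure is anti-self-dual if and only if the $\DD_\la$ lift to an integrable Lax distribution.

Let $u,v,q$ be functions on $\R^4$ such that
\begin{equation}\label{eq_nd}
u_2v_1(u_3v_4-u_4v_3)\neq0,\qquad q\neq0,1.
\end{equation}
Put $\ell=\log q$, $\la_3=1$, $\la_4=q$, and for $j=3,4$ define
\[
U_j=\partial_j-\frac{u_j}{u_2}\partial_2,\qquad V_j=\partial_j-\frac{v_j}{v_1}\partial_1,\qquad R_j=V_j-U_j,
\]
\begin{equation}\label{eq_LASD}
L_j=\la V_j-\la_jU_j+\la(\la-1)\nu_j\partial_\la,\qquad\nu_j=\frac{qV_j\ell-\la_jU_j\ell}{q-1}.
\end{equation}
With $\Hess$ denoting the coordinate Hessian, let
\[
\Delta f=\Hess f(U_3,V_4)-q\Hess f(U_4,V_3)+\frac{(R_3q)f_4-(R_4q)f_3}{q-1}.
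\]

\begin{theorem}\label{thm_ASD}
The pair \eqref{eq_LASD} spans an integrable distribution if and only if
\begin{equation}\label{eq_ASD}
\Delta u=0,\qquad\Delta v=0,\qquad\Delta\log q=0.
\end{equation}
For every solution, the conformal structure dual to $U_3\cdot V_4-q\,U_4\cdot V_3$ is anti-self-dual. Every anti-self-dual conformal structure of neutral signature arises locally in this way.
\end{theorem}
\begin{proof}
Start with an anti-self-dual structure and write $\DD_\la=\ker\omega^1_\la\cap\ker\omega^2_\la$, with $\omega^\alpha_\la$ linear in $\la$. Take a transversal system of four surfaces. Choose functions $x^i$ on $T_i$, $u$ on $T_1$ and $v$ on $T_2$ such that at $x_0$
\[
dx^1=\omega^1_{\la_1},\quad dx^2=\omega^2_{\la_2},\quad dx^3=\omega^1_{\la_3},\quad dx^4=\omega^2_{\la_4},\quad du=\omega^2_{\la_1},\quad dv=\omega^1_{\la_2}.
\]
The $x^i$ are coordinates. At $x_0$ we have $u_3=v_4=0$ and $u_2u_4v_1v_3\neq0$.

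Pass to the gauge
\begin{equation}\label{eq_gauge}
(\la_1,\la_2,\la_3,\la_4)=(0,\infty,1,q).
\end{equation}
Then \eqref{eq_nd} holds, $\DD_0=\spn\{U_3,U_4\}$ and $\DD_\infty=\spn\{V_3,V_4\}$. The conditions $dx^3(\DD_1)=dx^4(\DD_q)=0$ fix the horizontal parts in \eqref{eq_LASD}, and \eqref{eq_tangent} fixes the $\partial_\la$ terms. A covector annihilates some $\DD_\la$ exactly when it is null for $U_3\cdot V_4-q\,U_4\cdot V_3$.

Now let $u,v,q$ be arbitrary functions satisfying \eqref{eq_nd}. Then \eqref{eq_LASD} spans a Lax distribution tangent to the four graphs \eqref{eq_gauge}. Consider
\[
C=[L_3,L_4]-(\la\nu_3-U_3\ell)L_4+\la\nu_4L_3.
\]
We use the identities
\[
[U_3,U_4]=[V_3,V_4]=0,\qquad\nu_3-U_3\ell=q\nu_3-V_3q=\frac{R_3q}{q-1},\qquad\nu_4=\frac{R_4q}{q-1}.
\]
In the horizontal part of $C$ the terms of degree 0 and 2 in $\la$ cancel, and what remains is
\[
-\la\left(q[V_3,U_4]+[U_3,V_4]+\frac{(R_3q)R_4-(R_4q)R_3}{q-1}\right)=\la\left(\frac{\Delta v}{v_1}\partial_1-\frac{\Delta u}{u_2}\partial_2\right).
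\]
The equality follows from $Y(u_j/u_2)=\Hess u(Y,U_j)/u_2$ and $Y(v_j/v_1)=\Hess v(Y,V_j)/v_1$, which hold for any vector $Y$. In particular, $C$ has no components along $\partial_3$ and $\partial_4$. So integrability is equivalent to $C=0$, and normality is equivalent to $\Delta u=\Delta v=0$.

The coefficient of $\partial_\la$ in $C$ is $\la(\la-1)(L_3\nu_4-L_4\nu_3+\nu_4U_3\ell)$. In the normal case it vanishes at $\la=q$ by Lemma \ref{lem_five}, so it equals $\la(\la-1)(\la-q)(V_3\nu_4-V_4\nu_3)$. Since $\nu_j=V_j\log(q-1)-\la_jU_j\ell/(q-1)$, we get
\[
(q-1)(V_3\nu_4-V_4\nu_3)=V_4U_3\ell-qV_3U_4\ell+\frac{(R_3q)U_4\ell-(R_4q)U_3\ell}{q-1}=\Delta\ell-\frac{\ell_2}{u_2}\Delta u.
\]
Hence $C=0$ is equivalent to \eqref{eq_ASD}.
\end{proof}

For constant $q$ the third equation is trivial. The first two are then the system of Kry\'nski and Sergyeyev \cite{KS}, written in the gauge \eqref{eq_gauge}.

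\subsection{Heavenly equations with a cosmological constant}
Let $N=4n$. We call a pencil of 2-forms $\Sigma(\la)=\Sigma_0+\la\Sigma_1+\la^2\Sigma_2$ \emph{standard} if
\[
\Sigma(\la)=\frac12\sum_{\alpha,\beta=1}^{2n}\epsilon_{\alpha\beta}\,\omega^\alpha_\la\wedge\omega^\beta_\la,\qquad\omega^\alpha_\la=\sigma^\alpha+\la\tau^\alpha,
\]
for a coframe $(\sigma^\alpha,\tau^\alpha)$ and an invertible skew matrix $\epsilon$. A standard pencil defines the neutral metric
\[
g_\Sigma=\sum\epsilon_{\alpha\beta}(\sigma^\alpha\otimes\tau^\beta+\tau^\beta\otimes\sigma^\alpha).
\]
Equivalently, $\ker\Sigma_0$ and $\ker\Sigma_2$ are null, and $g_\Sigma(X,Y)=\Sigma_1(X,Y)$ for $X\in\ker\Sigma_2$, $Y\in\ker\Sigma_0$. Under gauge transformations we let $\Sigma\,\partial_\la$ transform as a vector field. This preserves the standard form and the metric, as one again checks on translations, scalings and the inversion.

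A \emph{connection} on $\BB$ is the kernel of a form $\theta=d\la+A$, where $A=A_0+\la A_1+\la^2A_2$ and the $A_p$ are 1-forms on $\MM$. Its curvature $F=d_\MM A-A\wedge A'$ is a quadratic pencil, and
\begin{equation}\label{eq_Bianchi}
d\theta=F+\theta\wedge A',\qquad d_\MM F=A\wedge F'-A'\wedge F.
\end{equation}
The metric $g_\Sigma$ is \emph{para-quaternionic K\"ahler} if, for its Levi-Civita connection $\nabla$, some $A$ and a constant $\Lambda$,
\begin{equation}\label{eq_pqk}
\nabla\Sigma=A\otimes\Sigma'-A'\otimes\Sigma,\qquad F=\Lambda\Sigma.
\end{equation}
For $n\geq2$ the first condition is the usual definition, and it implies the second one. For $n=1$ the first condition is automatic, and the second one says that the metric is anti-self-dual and Einstein. In both cases $\Lambda$ is a fixed non-zero multiple of the scalar curvature \cite{Sal,AC}. If $\Lambda\neq0$, we multiply the metric by $\Lambda$ and assume $\Lambda=1$.

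The next lemma recovers the metric from the connection. In dimension 4 this idea is due to Capovilla, Jacobson and Dell \cite{CJD} and, for closed pencils, to Gindikin \cite{Gin}. Part (b) is a version of Hitchin's lemma \cite[Lemma 6.8]{Hit}.

\begin{lemma}\label{lem_pencil}
{\rm(a)} A quadratic pencil is standard if and only if $\Sigma(\la)^{n+1}=0$ for all $\la$ and $\Sigma_0^n\wedge\Sigma_2^n\neq0$.

{\rm(b)} If $\Sigma$ is standard and $d_\MM\Sigma=A\wedge\Sigma'-A'\wedge\Sigma$, then $\nabla\Sigma=A\otimes\Sigma'-A'\otimes\Sigma$.
\end{lemma}
\begin{proof}
(a) The conditions are clearly necessary. If they hold, then $\Sigma_0$ and $\Sigma_2$ have rank $2n$ and complementary kernels. On $\ker\Sigma_2\oplus\ker\Sigma_0$ the matrix of $\Sigma(\la)$ is
\[
\begin{pmatrix}\epsilon+\la P&\la B\\-\la B^t&\la Q+\la^2\tilde\epsilon\end{pmatrix},
\]
with $\epsilon$ and $\tilde\epsilon$ invertible. Its rank is at most $2n$, so $\la Q+\la^2\tilde\epsilon+\la^2B^t(\epsilon+\la P)^{-1}B=0$ for small $\la$. The successive orders in $\la$ give $Q=0$, then $\tilde\epsilon=-B^t\epsilon^{-1}B$, so that $B$ is invertible, and then $P=0$. In a basis with $B=\epsilon$ this is the standard form.

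(b) Both equations are gauge covariant, so at a given point we may assume $A=0$. Then all $d\Sigma_p$ vanish at that point. Hence, for each constant $\la$, the distribution $\ker\Sigma(\la)$ is involutive at that point. For constants $\la\neq\mu$, let $K$ be the almost para-Hermitian structure with eigenspaces $\ker\Sigma(\la)$ and $\ker\Sigma(\mu)$. Its fundamental form is a constant multiple of $2\Sigma_0+(\la+\mu)\Sigma_1+2\la\mu\Sigma_2$. The Nijenhuis tensor of $K$ and the differential of this form vanish at the point. As in the Hermitian case, $\nabla K$ depends linearly on these two tensors, so it vanishes there too. Varying $\la$ and $\mu$ gives $\nabla\Sigma_p=0$ at the point.
\end{proof}

By \eqref{eq_Bianchi} and Lemma \ref{lem_pencil}, para-quaternionic K\"ahler structures with $\Lambda=1$ are the same as connections with standard curvature, and the metric is $g_F$. For such a connection, the vectors $X-A(X)\partial_\la$ with $X\in\ker F(\la)$ form a Lax distribution $D$. It is the Cauchy characteristic distribution of $\ker\theta$. Hence it is integrable, and $\ker\theta$ descends to a contact structure on the $(2n+1)$-dimensional space $\TT$.

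\begin{definition}
Let $T_1,\ldots,T_4$ be a transversal system. Induced coordinates $x^i=(x^{i1},\ldots,x^{in})$, $i=1,\ldots,4$, with $x^i$ defined on $T_i$, are \emph{adapted} if the restriction of a contact form to $T_i$ is a combination of the $dx^{i\alpha}$.
\end{definition}

We write $d=d_1+d_2+d_3+d_4$, where $d_i$ differentiates along the group $x^i$. For a function $q\neq0,1$ on $\R^{4n}$ put
\[
\varphi_1=\log(q-1),\qquad\varphi_2=\log\frac{q-1}{q},\qquad\varphi_3=\log q,
\]
and define
\begin{align}
A&=-(\la-1)\,d_1\varphi_1-\la(\la-1)\,d_2\varphi_2-\la\,d_3\varphi_3,\label{eq_A}\\
\Phi&=\frac{d_1d_2\varphi_3}{1-q}+d_1d_3\varphi_2+\frac{d_2d_3\varphi_1}{q}+d_1d_4\varphi_1+d_2d_4\varphi_2+d_3d_4\varphi_3.\label{eq_Phi}
\end{align}
Let $\Phi_{ij}$ be the term of $\Phi$ containing $d_id_j$, and let $(s_1,s_2,s_3,s_4)=(\la,1,\la-1,\la-q)$. We shall see that the curvature of \eqref{eq_A} is
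\begin{equation}\label{eq_F}
F=\la(\la-1)(\la-q)\sum_{i<j}\frac{\Phi_{ij}}{s_is_j}=F_0+\la F_1+\la^2F_2.
\end{equation}
We call $q$ \emph{non-degenerate} if $F_0^n\wedge F_2^n\neq0$.

\begin{theorem}\label{thm_QK}
If $q$ is a non-degenerate solution to
\begin{equation}\label{eq_QK}
\Phi^{n+1}=0,
\end{equation}
then $g_F$ is para-quaternionic K\"ahler with $\Lambda=1$. Up to a constant factor, every para-quaternionic K\"ahler metric of non-zero scalar curvature arises locally in this way. More precisely, germs of non-degenerate solutions are in one-to-one correspondence with isomorphism classes of germs of structures with $\Lambda=1$, equipped with a transversal system and adapted coordinates. The function $q$ is the cross-ratio of the points $\gamma_x\cap T_i$.
\end{theorem}
\begin{proof}
We first show that adapted coordinates exist. Choose the coframe so that $F(\la)=\sum_{\alpha=1}^n\omega_\la^\alpha\wedge\omega_\la^{n+\alpha}$, and choose four distinct points $p_i\in\gamma_{x_0}$ with parameters $\la_i$. The contact hyperplane at $p_i$ is identified with $T_{x_0}\MM/\ker F(\la_i)$, and its conformal symplectic structure is given by $F(\la_i)$. Take Darboux coordinates $(t,\xi^\alpha,\eta_\alpha)$ centered at $p_i$, with contact form $dt-\sum\eta_\alpha d\xi^\alpha$. Linear symplectic maps lift to contact maps fixing the origin. So we may assume that, on the contact hyperplane at $p_i$,
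\begin{equation}\label{eq_choice}
d\xi^\alpha=\omega^\alpha_{\la_i}\quad(i=1,2),\qquad d\xi^\alpha=\omega^{n+\alpha}_{\la_i}\quad(i=3,4).
\end{equation}
Put $T_i=\{t=0\}$ and $x^{i\alpha}=\xi^\alpha|_{T_i}$. At $p_i$ the hypersurface $T_i$ is tangent to the contact hyperplane, so it is transversal to $\gamma_{x_0}$. The differentials of the $x^{i\alpha}$ at $x_0$ are the $4n$ independent covectors \eqref{eq_choice}. Thus the $x^i$ are adapted coordinates.

Now take any transversal system with adapted coordinates and pass to the unique gauge \eqref{eq_gauge}. Let $\mathcal V_i=\spn\{dx^{i\alpha}\}$. Restricting $\theta$ to the four graphs, and using $\la^{-2}\theta$ at infinity, we get
\begin{equation}\label{eq_adapted}
A(0)\in\mathcal V_1,\qquad A_2\in\mathcal V_2,\qquad A(1)\in\mathcal V_3,\qquad dq+A(q)\in\mathcal V_4.
\end{equation}
We have $A=(1-\la)A(0)+\la(\la-1)A_2+\la A(1)$. The components of the last condition in $\mathcal V_1,\mathcal V_2,\mathcal V_3$ give
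\[
A(0)=\frac{d_1q}{q-1},\qquad A_2=-\frac{d_2q}{q(q-1)},\qquad A(1)=-\frac{d_3q}{q}.
\]
Hence \eqref{eq_adapted} is equivalent to \eqref{eq_A}.

Next we prove \eqref{eq_F} for an arbitrary function $q$. Pulling back the first identity in \eqref{eq_Bianchi} to the graphs gives $F(\la_i)\equiv0$ modulo $\mathcal V_i$, where $F(\infty)$ means $F_2$. So the component of $F$ in $\mathcal V_i\wedge\mathcal V_j$ vanishes at $\la_l$ for every $l\neq i,j$. For $i=j$ it is therefore zero, and for $i\neq j$ it is determined by one more value. The components with $j=4$ come from $d_4A$ alone and agree with \eqref{eq_F}. For the others we use $F_0=dA_0-A_0\wedge A_1$ and $F_2=dA_2-A_1\wedge A_2$. The components of $F_0$ in $\mathcal V_1\wedge\mathcal V_2$ and $\mathcal V_1\wedge\mathcal V_3$, and that of $F_2$ in $\mathcal V_2\wedge\mathcal V_3$, are respectively
\[
\begin{aligned}
-d_1d_2\varphi_1-d_1\varphi_1\wedge d_2\varphi_2&=\frac{q}{1-q}\,d_1d_2\varphi_3,\\
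-d_1d_3\varphi_1+d_1\varphi_1\wedge d_3\varphi_3&=-q\,d_1d_3\varphi_2,\\
d_2d_3\varphi_2+d_2\varphi_2\wedge d_3\varphi_3&=\frac1q\,d_2d_3\varphi_1.
\end{aligned}
\]
These also agree with \eqref{eq_F}.

Let $S$ be the operator that multiplies the $i$-th group of coordinate vectors by $s_i$. By \eqref{eq_F}, $F(SX,SY)=\la(\la-1)(\la-q)\Phi(X,Y)$. Hence $F(\la)^{n+1}=0$ for all $\la$ if and only if $\Phi^{n+1}=0$. By Lemma \ref{lem_pencil}(a), $F$ is standard exactly when $q$ is a non-degenerate solution to \eqref{eq_QK}.

Finally, let $q$ be such a solution. The form $F(\la_i)$ has rank $2n$ and vanishes modulo the $n$-dimensional space $\mathcal V_i$. Hence $\mathcal V_i$ annihilates $\ker F(\la_i)$. Together with \eqref{eq_adapted}, this shows that $D$ is tangent to the four graphs and that the $x^i$ are adapted coordinates. The two constructions are inverse to each other.
\end{proof}

The Lax fields of \eqref{eq_QK} are $SX-A(SX)\partial_\la$, with $X\in\ker\Phi$. For $n\geq2$ equation \eqref{eq_QK} is an overdetermined second order system for one function. For $n=1$ it says that the Pfaffian of $\Phi$ vanishes, and this is \eqref{eq_Lambda} with $(a,b,c)=(1-q,-1,q)$. If we substitute $q=q_0+\varepsilon W$ with constant $q_0$, the leading term in $\varepsilon$ is the general heavenly equation
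\[
(1-q_0)W_{12}W_{34}-W_{13}W_{24}+q_0W_{14}W_{23}=0.
\]

In the Riemannian case the potential is an angle.

\begin{corollary}\label{cor_Riem}
Up to a constant factor, every Riemannian quaternionic K\"ahler metric of non-zero scalar curvature is locally $g_F$ for a non-degenerate solution to \eqref{eq_QK} with
\[
(x^1,x^2,x^3,x^4)=(z,\bar z,\zeta,\bar\zeta),\quad z,\zeta\in\C^n,\qquad q=-\cot^2\phi,\quad0<\phi<\pi/2.
\]
Here $2\phi$ is the angle between two compatible complex structures. Conversely, every real-analytic non-degenerate solution of this form defines a real, possibly indefinite, quaternionic K\"ahler metric. For $n=1$, that is, for anti-self-dual Einstein metrics, the equation reads
\[
(\log\tan\phi)_{z\bar z}\,(\log\tan\phi)_{\zeta\bar\zeta}=\frac{|(\log\cos\phi)_{z\zeta}|^2}{\sin^2\phi}+\frac{|(\log\sin\phi)_{z\bar\zeta}|^2}{\cos^2\phi}.
\]
\end{corollary}
\begin{proof}
The metric is Einstein, hence analytic, and we apply the holomorphic version of Theorem \ref{thm_QK}. The twistor space has a real structure that preserves the contact distribution and acts on $\gamma_x$ as the antipodal map \cite{Sal}. Write $T^*_{x_0}\MM\otimes\C=\mathsf E\otimes\mathsf H$, with conjugation $j\otimes j$, and fix a Lagrangian subspace $\mathsf L\subset\mathsf E$. At two distinct non-antipodal points of $\gamma_{x_0}$, construct $(T_1,x^1)$ and $(T_3,x^3)$ as above, using $\mathsf L$ at both points. Let $(T_2,x^2)$ and $(T_4,x^4)$ be their conjugates.

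The differentials $dx^1,dx^3$ span $\mathsf L\otimes\mathsf H$, and their conjugates span $j\mathsf L\otimes\mathsf H$. Since the metric is definite, $\epsilon(e,je)\neq0$ for $e\neq0$, and so $\mathsf L\cap j\mathsf L=0$. Thus we get adapted coordinates. The hypersurfaces $T_1$ and $T_3$ define compatible complex structures. If their angle is $2\phi$, the four points have stereographic coordinates $0,\infty,\tan\phi,-\cot\phi$, whence $q=-\cot^2\phi$. Then $\varphi_1,\varphi_2,\varphi_3$ equal $-2\log\sin\phi$, $-2\log\cos\phi$, $-2\log\tan\phi$, which gives the equation for $n=1$.

Conversely, the involution $\la\mapsto q/\bar\la$ combined with complex conjugation preserves conditions \eqref{eq_adapted}. These conditions determine the connection, so the involution preserves it and $g_F$ is real. Since $q<0$, the involution has no fixed points on the fibers, and the structure is quaternionic.
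\end{proof}

\subsection{Ricci-flat heavenly equations}
By Lemma \ref{lem_pencil}(b) with $A=0$, closed standard pencils $\Sigma$ are the same as para-hyper-K\"ahler structures. For $n=1$ these are the anti-self-dual Ricci-flat metrics. Now $\DD_\la=\ker\Sigma(\la)$, there are no $\partial_\la$ terms, and $\la$ is a function on $\TT$, as in \cite{Kdef}.

Fix arbitrary functions $\la_i=\la_i(x^i)$ of $x^i\in\R^n$, $i=1,\ldots,4$, with distinct values at the origin. For a function $W$ on $\R^{4n}$ put
\begin{equation}\label{eq_SigmaW}
\Psi_{ij}=d_id_j\big((\la_j-\la_i)W\big),\qquad\Psi=\sum_{i<j}\Psi_{ij},\qquad\Sigma^W=\sum_{i<j}\Psi_{ij}\prod_{l\neq i,j}(\la-\la_l).
\end{equation}

\begin{theorem}\label{thm_HK}
If $\Psi^{n+1}=0$ and $(\Sigma^W_0)^n\wedge(\Sigma^W_2)^n\neq0$, then $\Sigma^W$ is a closed standard pencil. For each choice of the functions $\la_i$, every closed standard pencil is locally of this form, in coordinates induced by a transversal system with $\la|_{T_i}=\la_i(x^i)$.
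\end{theorem}
\begin{proof}
The identity $d_i((\la-\la_i)d_jW)+d_j((\la-\la_j)d_iW)=\Psi_{ij}$ gives
\begin{equation}\label{eq_BW}
\Sigma^W=d_\MM\sum_i\Big(\prod_{l\neq i}(\la-\la_l)\Big)d_iW.
\end{equation}
So $\Sigma^W$ is closed. As in Theorem \ref{thm_QK}, its rank at generic $\la$ equals the rank of $\Psi$, and Lemma \ref{lem_pencil}(a) proves the first claim.

Let $\Sigma$ be closed and standard. Near $(x_0,\la_i(0))$, the Darboux theorem with a parameter gives $\Sigma=\sum d_\MM\xi^\alpha\wedge d_\MM\eta_\alpha$. We may assume that $\xi(x_0,\la)=0$ for all $\la$ and that $d_\MM\xi^\alpha$ is given by \eqref{eq_choice} at that point. Put $T_i=\{\la=\la_i(\xi)\}$ and $x^i=\xi|_{T_i}$. Since $\xi'=0$ over $x_0$, the hypersurfaces are transversal and the $x^i$ are coordinates on $\MM$. By construction, $d\la_i\in\mathcal V_i$ and $\Sigma(\la_i)\equiv0$ modulo $\mathcal V_i$.

Write $\Sigma=d_\MM B$ with $B$ quadratic in $\la$. Then
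\[
d\big(B(\la_i)\big)=\Sigma(\la_i)+d\la_i\wedge B'(\la_i)\equiv0\mod\mathcal V_i.
\]
By the Poincar\'e lemma along the level sets of $x^i$, there are functions $h_i$ with $B(\la_i)\equiv dh_i$ modulo $\mathcal V_i$. Let $h$ be the polynomial of degree at most 3 in $\la$ with $h(\la_i)=h_i$, and let $-W$ be its coefficient at $\la^3$. The cubic form $\tilde B=B-d_\MM h$ has leading coefficient $dW$. It satisfies $\tilde B(\la_i)\in\mathcal V_i$, because $(d_\MM h)(\la_i)=dh_i-h'(\la_i)d\la_i$. Lagrange interpolation gives $\tilde B=\sum_i\beta_i\prod_{l\neq i}(\la-\la_l)$ with $\beta_i\in\mathcal V_i$ and $\sum\beta_i=dW$. Hence $\beta_i=d_iW$, and $\Sigma=d_\MM\tilde B=\Sigma^W$ by \eqref{eq_BW}.
\end{proof}

For $n=1$ the equation is
\begin{equation}\label{eq_new}
\begin{aligned}
&\big((\la_1-\la_2)W\big)_{12}\big((\la_3-\la_4)W\big)_{34}+\big((\la_2-\la_3)W\big)_{23}\big((\la_1-\la_4)W\big)_{14}\\
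&\qquad+\big((\la_3-\la_1)W\big)_{13}\big((\la_2-\la_4)W\big)_{24}=0.
\end{aligned}
\end{equation}
For constant $\la_i$ we recover the theorem of \cite{KSS}. The equation in \cite{Kdef} has the factors $\la_i-\la_j$ outside the derivatives, with $\la_i=\la_i(x^i,W_i)$. It says that the closed form
\begin{equation}\label{eq_old}
\Omega=\sum_i\frac{dW_i\wedge dx^i}{\la-\la_i(x^i,W_i)}
\end{equation}
satisfies $\Omega\wedge\Omega=0$, and its Lax distribution is $\ker\Omega$.

Let $\Pi=\prod_i(\la-\la_i)$. The pencil $\Pi\Omega$ is quadratic, and its value at $\la_i$ is a non-zero multiple of $dW_i\wedge dx^i$. For a solution with $W_{12}(W_{13}W_{24}-W_{14}W_{23})\neq0$, this pencil is therefore standard by Lemma \ref{lem_pencil}(a), and $x^i,W_i$ are functions on $T_i$. By the proof of Theorem \ref{thm_ASD}, the equation of \cite{Kdef} is then the reduction
\[
u=W_1,\qquad v=W_2,\qquad q=\frac{(\la_4-\la_1)(\la_3-\la_2)}{(\la_4-\la_2)(\la_3-\la_1)}
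\]
of system \eqref{eq_ASD}. In \cite{Kdef} it is stated that this equation results from an arbitrary transversal system for a Ricci-flat metric. In fact the transversal system must be special.

\begin{proposition}\label{prop_old}
Let $\Sigma$ be a closed standard pencil in dimension 4. Suppose that $\ker\Sigma(\la)=\ker\Omega$ for generic $\la$, with $\Omega$ as in \eqref{eq_old}. Then there is a non-vanishing function $h$ on $\MM$ such that $h\Pi$ is a first integral of the Lax distribution, that is, a Killing spinor of valence 4. For the flat metric this forces the surfaces $T_i$ to be algebraic.
\end{proposition}
\begin{proof}
The quadratic pencils $\Pi\Omega$ and $\Sigma$ are proportional, and $\Sigma$ vanishes nowhere on $\C P^1$. So the ratio $\Pi\Omega/\Sigma$ has no poles and does not depend on $\la$. We get $\Sigma=h\Pi\Omega$. Both $\Sigma$ and $\Omega$ are closed, hence $d_\MM(h\Pi)\wedge\Omega=0$, and $h\Pi$ is constant along $\DD_\la$.

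In the flat case the planes $\DD_\la$ are constant in affine coordinates, and the values of $h\Pi$ at six constants $\la$ satisfy a linear relation with non-zero coefficients. Apply to this relation one constant vector from each of five of the planes. Each of these planes is complementary to the sixth one, so all fifth derivatives of the sixth function vanish. Thus $h\Pi$ is a polynomial in $x$ and $\la$, and it vanishes on the graphs of the $\la_i$.
\end{proof}

This agrees with an observation of Panasyuk and Szereszewski \cite{PS}: for non-constant eigenvalues, a general solution of their heavenly equations does not yield Mason--Newman vector fields. Equation \eqref{eq_new} has no such restriction. By Theorem \ref{thm_HK}, for every choice of the functions $\la_i(x^i)$ its non-degenerate solutions describe exactly the anti-self-dual Ricci-flat metrics.

\begin{thebibliography}{99}
\bibitem{AC} D. V. Alekseevsky, V. Cort\'es, \emph{The twistor spaces of a para-quaternionic K\"ahler manifold}, Osaka J. Math. 45 (2008).
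\bibitem{APV} S. Alexandrov, B. Pioline, S. Vandoren, \emph{Self-dual Einstein spaces, heavenly metrics and twistors}, J. Math. Phys. 51 (2010), arXiv:0912.3406.
\bibitem{CK} D. M. J. Calderbank, B. Kruglikov, \emph{Integrability via geometry: dispersionless differential equations in three and four dimensions}, Comm. Math. Phys. 382 (2021), arXiv:1612.02753.
\bibitem{CJD} R. Capovilla, T. Jacobson, J. Dell, \emph{Gravitational instantons as $SU(2)$ gauge fields}, Class. Quantum Grav. 7 (1990).
\bibitem{Car} \'E. Cartan, \emph{Sur une classe d'espaces de Weyl}, Ann. Sci. \'Ecole Norm. Sup. 60 (1943).
\bibitem{dWRV} B. de Wit, M. Ro\v cek, S. Vandoren, \emph{Hypermultiplets, hyperk\"ahler cones and quaternion-K\"ahler geometry}, JHEP 02 (2001), 039.
\bibitem{DFK} M. Dunajski, E. V. Ferapontov, B. Kruglikov, \emph{On the Einstein--Weyl and conformal self-duality equations}, J. Math. Phys. 56 (2015), 083501.
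\bibitem{DK} M. Dunajski, W. Kry\'nski, \emph{Einstein--Weyl geometry, dispersionless Hirota equation and Veronese webs}, Math. Proc. Cambridge Philos. Soc. 157 (2014), arXiv:1301.0621.
\bibitem{DM} M. Dunajski, T. Moy, \emph{Heavenly equations in de Sitter space}, arXiv:2606.14572.
\bibitem{DW} M. Dunajski, S. West, \emph{Anti-self-dual conformal structures in neutral signature}, arXiv:math/0610280.
\bibitem{FK} E. V. Ferapontov, B. Kruglikov, \emph{Dispersionless integrable hierarchies and $GL(2,\R)$ geometry}, Math. Proc. Cambridge Philos. Soc. 170 (2021).
\bibitem{Gin} S. G. Gindikin, \emph{Some solutions of the self-dual Einstein equations}, Funct. Anal. Appl. 19 (1985).
\bibitem{Hit} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).
\bibitem{Hoe} M. H\"ogner, \emph{Quaternion-K\"ahler four-manifolds and Przanowski's function}, arXiv:1205.3977.
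\bibitem{KSS} B. G. Konopelchenko, W. K. Schief, A. Szereszewski, \emph{Self-dual Einstein spaces and the general heavenly equation. Eigenfunctions as coordinates}, Class. Quantum Grav. 38 (2021), arXiv:2008.07261.
\bibitem{KM} B. Kruglikov, O. Morozov, \emph{Integrable dispersionless PDEs in 4D, their symmetry pseudogroups and deformations}, Lett. Math. Phys. 105 (2015), arXiv:1410.7104.
\bibitem{KP} B. Kruglikov, A. Panasyuk, \emph{Veronese webs and nonlinear PDEs}, J. Geom. Phys. 115 (2017), arXiv:1602.07346.
\bibitem{Khirota} W. Kry\'nski, \emph{On deformations of the dispersionless Hirota equation}, J. Geom. Phys. 127 (2018), arXiv:1704.05666.
\bibitem{Kdef} W. Kry\'nski, \emph{Deformations of dispersionless Lax systems}, arXiv:2212.11013.
\bibitem{KS} W. Kry\'nski, A. Sergyeyev, \emph{Two-component integrable extension of general heavenly equation}, arXiv:2402.10317.
\bibitem{PS} A. Panasyuk, A. Szereszewski, \emph{Webs, Nijenhuis operators, and heavenly PDEs}, arXiv:2211.03197.
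\bibitem{P} R. Penrose, \emph{Nonlinear gravitons and curved twistor theory}, Gen. Relativity Gravitation 7 (1976).
\bibitem{Prz} M. Przanowski, \emph{Locally Hermite Einstein, self-dual gravitational instantons}, Acta Phys. Polon. B 14 (1983).
\bibitem{Sal} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982).
\bibitem{Sch} W. K. Schief, \emph{Self-dual Einstein spaces via a permutability theorem for the Tzitzeica equation}, Phys. Lett. A 223 (1996).
\bibitem{Z} I. Zakharevich, \emph{Nonlinear wave equation, nonlinear Riemann problem, and the twistor transform of Veronese webs}, arXiv:math-ph/0006001.
\end{thebibliography}

\end{document}
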